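\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\mathbin{\square}}

\title{Sums of two dependent uniform random variables:\\ optimal rates and optimal density thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many joint tail bounds does it take to recognize the law of a sum of two standard uniform random variables? Chaudhary and Khandelwal characterized these laws by an infinite family of bounds, indexed by finite lists of thresholds. We show that the lists of length at most $r$ determine the attainable set to within order $r^{-1/2}$ in total variation and $r^{-1}$ in Wasserstein distance, and that both orders are optimal. We then determine when the bounds can be dropped. Among laws with density between $a$ and $c$, convex order decides attainability exactly when $(c-1)(1-6a)\le1$; otherwise no bounded number of thresholds does. In particular, convex order decides for every law with density at least $1/6$, even in the presence of atoms. Finally, a mean-one law on an interval of length $1/k$ is attainable if its density is at most $k(k+1)$, and this constant is optimal for every integer $k\ge1$.

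\medskip\noindent 2020 Mathematics Subject Classification: Primary 60E05; Secondary 60E15, 11P70, 49N15.
\end{abstract}

\section{Introduction}

A law on $[0,2]$ is claimed to be the law of $X+Y$, where $X$ and $Y$ are uniform on $[0,1]$ and may depend on each other in any way. How much has to be checked before the claim can be accepted? Call the law \emph{attainable} if the claim is true, and write $\cD$ for the set of attainable laws. One test is classical: the law must belong to the set $\cC$ of laws dominated by $U[0,2]$ in convex order. With three or more uniform summands the corresponding test is complete \cite{MWW}. With two it is not \cite{MW}, and Mao et al.\ \cite{MWW} decided several special classes, including unimodal densities and two-point laws.

Chaudhary and Khandelwal \cite{CK} found a complete test. Given thresholds $0<\eta_1\le\dots\le\eta_r\le1$, set $\eta_{r+1}=1$ and $\xi_\ell=\max\{\eta_i+\eta_j:i+j=\ell+1,\ 1\le i,j\le r+1\}$. Their main theorem says that a mean-one law of $S$ on $[0,2]$ is attainable if and only if
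\begin{equation}\label{eq:tails}
\sum_{\ell=1}^{2r}\mathbb{P}(S\ge\xi_\ell)\ \le\ 2\sum_{i=1}^r(1-\eta_i)
\end{equation}
for all $r$ and all thresholds. They showed that no fixed $r$ is enough. They also showed that convex order can replace \eqref{eq:tails} when the density is at most one (a lattice version is in \cite{LLY}) and cannot when the bound on the density exceeds two, and they asked about the bound two.

This paper sharpens the characterization in two ways. The first is to make it quantitative. A mean-one law that satisfies \eqref{eq:tails} for all lists of at most $r$ thresholds is within $4/r$ of an attainable law in Wasserstein distance, and within $\sqrt{8/r}$ of one in total variation. Neither order can be improved, even if convex order and the reflected bounds are imposed as well (Theorem~\ref{thm:rates}).

The second is to find when \eqref{eq:tails} is needed at all. For laws with density between $a$ and $c$ there is a dichotomy (Theorem~\ref{thm:density}). If
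\begin{equation}\label{eq:curve}
(c-1)(1-6a)\le1,
\end{equation}
then convex order alone decides; if not, convex order together with any bounded number of thresholds still fails to decide. One end of the boundary curve, $(a,c)=(0,2)$, answers the question of \cite{CK}. The other end, $(a,c)=(\frac16,\infty)$, allows arbitrary atoms and gives a statement about every law in $\cC$:
\[
\tfrac23\,\cC+\tfrac13\,U[0,2]\ \subseteq\ \cD\ \subseteq\ \cC .
\]
It follows that the largest total variation distance from a law in $\cC$ to $\cD$ is exactly $\frac13$ (Corollary~\ref{cor:third}).

Larger densities can be handled if the support is short. Every mean-one law on an interval of length $1/k$ with density at most $k(k+1)$ is attainable, and the constant is optimal for each $k$ (Theorem~\ref{thm:short}). The closest earlier criterion, in \cite{MWW}, requires the density to be bounded below near $1$.

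The proofs start from the one-potential form of Kantorovich duality used in \cite{CK}. The density-one results of \cite{CK,LLY} compare a potential with its convex minorant in a single step, as do the related sup-convolution inequalities of \cite{HST}. Here we take an extremal potential and flatten it by an infinitesimal amount, lowering it where it is highest and raising it where it is lowest. The cost depends only on the measures of a few level sets, and it is controlled by sumset inequalities that go back to Raikov \cite{Raikov}, Ruzsa \cite{Ruzsa}, and de Roton \cite{deRoton}.

Section~\ref{sec:setup} sets up the duality and Section~\ref{sec:rates} proves the rates. Section~\ref{sec:density} treats two-sided density bounds, and Section~\ref{sec:short} treats short supports.

\section{Setup and duality}\label{sec:setup}

\subsection{Notation}
We write $|E|$ for Lebesgue measure, $U$ for a standard uniform variable, $W_1$ for the Wasserstein distance, and $\TV(F,G)=\sup_E|F(E)-G(E)|$. The set $\cD$ is convex and weakly compact, being a continuous linear image of the set of couplings. Let $\cD^{(r)}$ be the set of mean-one laws on $[0,2]$ that satisfy \eqref{eq:tails} for every list of at most $r$ thresholds.

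A \emph{potential} is a Lipschitz function or a step function $u$ on $[0,1]$. For two potentials let $(u\sq v)(s)=\inf\{u(x)+v(y):x,y\in[0,1],\ x+y=s\}$. The \emph{violation} of $u$ at a law $F$ on $[0,2]$ is
\[
V_F(u)=\int(u\sq u)\,dF-2\int_0^1u .
\]
It is positively homogeneous and continuous in the supremum norm. If $F$ has mean one, it does not change when an affine function is added to $u$. If $u$ is $1$-Lipschitz, so is $u\sq u$. If $u$ is convex, then $(u\sq u)(s)=2u(s/2)$, so $V_F(u)\le0$ for $F\in\cC$.

The \emph{staircase} with thresholds $\eta_1,\dots,\eta_r$ is $u(x)=\#\{i:\eta_i\le x\}$. By \cite[Section~4]{CK}, $(u\sq u)(s)=\#\{\ell\le2r:\xi_\ell\le s\}$, so \eqref{eq:tails} is the inequality $V_F(u)\le0$.

We use one result from additive number theory, Raikov's inequality \cite{Raikov}: nonempty compact subsets $P,Q$ of the circle $\R/d\Z$, taken with total measure $d$, satisfy
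\begin{equation}\label{eq:raikov}
|P+Q|\ge\min(d,\,|P|+|Q|).
\end{equation}

\subsection{Distance to the attainable set}
The first lemma is a metric form of the duality in \cite[Section~3]{CK}.

\begin{lem}[Duality]\label{lem:dual}
For every law $F$ on $[0,2]$, $W_1(F,\cD)\le\sup\{V_F(u):u\text{ is $1$-Lipschitz}\}$. In particular, if $F\notin\cD$, some $1$-Lipschitz potential has positive violation.
\end{lem}

\begin{proof}
By the Kantorovich--Rubinstein theorem \cite[Chapter~1]{Villani} and the minimax theorem,
\[
W_1(F,\cD)=\sup_h\Bigl(\int h\,dF-\max_{G\in\cD}\int h\,dG\Bigr),
\]
where $h$ runs over the $1$-Lipschitz functions on $[0,2]$. Fix $h$ and $\eps>0$. Kantorovich duality \cite[Chapter~1]{Villani} gives continuous $f_1,f_2$ with $f_1(x)+f_2(y)\ge h(x+y)$ and $\int f_1+\int f_2\le\max_G\int h\,dG+\eps$. Replace $f_1$ by $\max_y(h(\cdot+y)-f_2(y))$, and then $f_2$ in the same way. This keeps both properties and makes both functions $1$-Lipschitz. Now $u=(f_1+f_2)/2$ satisfies $u\sq u\ge h$, so the bracket is at most $V_F(u)+\eps$.
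\end{proof}

Although total variation is a much stronger metric than $W_1$, the two distances to $\cD$ are comparable.

\begin{lem}[Smoothing]\label{lem:smooth}
For every law $F$ on $[0,2]$, $\TV(F,\cD)\le\sqrt{2W_1(F,\cD)}$.
\end{lem}

\begin{proof}
Let $\delta=W_1(F,\cD)$, which we may assume positive. Choose $(X,Y,S)$ with $X,Y$ uniform, $S\sim F$, and $\E|S-X-Y|=\delta$. Let $Z$ be independent of these and uniform on $[-t,t]$, and put $X'=X+Z$ and $Y'=S-X-Z$, so that $X'+Y'=S$.

The laws of $X+Z$ and $Y-Z$ are within $\E|Z|=t/2$ of $U[0,1]$ in total variation. Given $(X,Y,S)$, the variables $Y'$ and $Y-Z$ are uniform on two intervals of length $2t$ that differ by the shift $S-X-Y$. So their laws are within $\delta/(2t)$ of each other. Maximal couplings give uniform variables $X'',Y''$ with $\mathbb{P}(X''\ne X')\le t/2$ and $\mathbb{P}(Y''\ne Y')\le t/2+\delta/(2t)$. Hence $\mathbb{P}(X''+Y''\ne S)\le t+\delta/(2t)$. Take $t=\sqrt{\delta/2}$.
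\end{proof}

\section{Bounds with at most $r$ thresholds}\label{sec:rates}

\begin{thm}[Optimal rates]\label{thm:rates}
Let $r\ge1$ and $\kappa=1/1020$.
\begin{enumerate}
\item[(i)] Every $F\in\cD^{(r)}$ satisfies $W_1(F,\cD)\le4/r$ and $\TV(F,\cD)\le\sqrt{8/r}$.
\item[(ii)] Some $F\in\cC\cap\cD^{(r)}$, symmetric about $1$ and with eight atoms, satisfies $\TV(F,\cD)\ge\kappa/\sqrt r$ and $W_1(F,\cD)\ge\kappa^2/(2r)$.
\end{enumerate}
\end{thm}

Letting $r\to\infty$ in (i) recovers the sufficiency half of the theorem of \cite{CK}, and the quantization in the proof of (i) is taken from there. The main work is in (ii). The example contains a two-point block of spacing $2/K$, which on its own is excluded by about $K/2$ thresholds \cite[Section~4]{CK}. We surround it with four other blocks that force a violated staircase to have order $K^2$ steps.

\begin{proof}
(i) Let $u$ be $1$-Lipschitz and put $w(x)=u(x)-u(0)+x$. Then $w$ is continuous and nondecreasing, with $w(0)=0$ and $w(1)\le2$. So $w_r=\lfloor rw/2\rfloor$ is a staircase with at most $r$ thresholds. Since $w_r\le rw/2\le w_r+1$,
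\[
V_F(u)=V_F(w)\le\tfrac2r\bigl(V_F(w_r)+2\bigr)\le\tfrac4r .
\]
Lemmas~\ref{lem:dual} and~\ref{lem:smooth} give the two bounds.

(ii) By Lemma~\ref{lem:smooth} it suffices to prove the total variation bound. Let $K$ be the least odd integer with $K\ge\max(17,\sqrt{12r})$, and put $p=1/K$ and $q=2p^2$. Then $K\le17\sqrt r$, $rq\le\frac16$, and $8q\le p$. We rescale so that $X$ and $Y$ are uniform on $[-2,3]$, and define $F$ by
\[
5F=\sum_{i=-2}^2\mu_i,\qquad \mu_i=\tfrac12\bigl(\delta_{2i+1-t_i}+\delta_{2i+1+t_i}\bigr),\qquad t_0=p,\quad t_{\pm1}=0,\quad t_{\pm2}=q .
\]
This law is symmetric. It satisfies convex order, because $t_i\le\frac12$ makes $\mu_i$ dominated by $U[2i,2i+2]$.

\emph{Step 1: the tail bounds hold.} Let $u:[-2,3]\to\{0,\dots,r\}$ be nondecreasing and let $N=u\sq u$, a nondecreasing function with values in $\{0,\dots,2r\}$. We must show that $\sum_iE_i\ge0$, where $E_i=2\int_i^{i+1}u-\int N\,d\mu_i$. Integrating $N(\alpha+\beta)\le u(x)+u(\alpha+\beta-x)$ gives
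\begin{equation}\label{eq:reflect}
(\beta-\alpha)\,N(\alpha+\beta)\le2\int_\alpha^\beta u\qquad(-2\le\alpha<\beta\le3).
\end{equation}
In particular $E_{\pm1}\ge0$. Let $m_0,m_1,m_2$ be the averages of $u$ over $[0,p]$, $[1-p,1]$, and $[3-p,3]$, and let $\Delta=u(1)-m_0\in[0,r]$.

For the central block put $N_\pm=N(1\pm p)$ and $D=N_+-N_-$. By \eqref{eq:reflect} on $[p,1]$ and on $[0,1-p]$,
\[
2\int_0^1u\ge(1-p)N_++2pm_0,\qquad 2\int_0^1u\ge(1-p)N_-+2pm_1 .
\]
The first inequality and $N_+\le2u(1)$ give $E_0\ge D/2-2p\Delta$. The average of the two, with $m_0+m_1\ge N(1)\ge N_-$, gives $E_0\ge-pD/2$. Eliminating $D$ yields $(1+p)E_0\ge-2p^2\Delta$, so $E_0\ge-q\Delta$.

Now let $i=\pm2$. If $N$ takes the same value at the two atoms of $\mu_i$, this value is $N(2i+1)$, and $E_i\ge0$ by \eqref{eq:reflect}. Otherwise $\int N\,d\mu_i\le N(2i+1+q)-\frac12$, and \eqref{eq:reflect} on $[i+q,i+1]$ gives
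\[
E_i\ge\tfrac12-2rq\ge rq\ge q\Delta .
\]
So $\sum_iE_i\ge0$, except possibly when $N(5-q)=N(5+q)$. In that case we integrate $N(5-q)\le u(x-q)+u(5-x)$ over $x\in[2,3]$ and get
\[
E_2\ge\int_{3-q}^3u-\int_{2-q}^2u\ \ge\ qm_2-\int_{2-q}^2u .
\]
Also $E_1=\int_1^2\bigl(u(x)+u(3-x)-N(3)\bigr)dx$, the integrand is nonnegative, and $N(3)\le m_0+m_2$. Keeping only $x\in[2-q,2]$ gives
\[
E_1\ge\int_{2-q}^2u+q\bigl(u(1)-m_0-m_2\bigr).
\]
Hence $E_1+E_2\ge q\Delta$, and again $\sum_iE_i\ge0$.

\emph{Step 2: the distance to $\cD$.} Outside a finite set, define a function $v$ on $[-2,3]$, symmetric about $\frac12$, by
\[
v=\begin{cases}(-1)^{j+1}&\text{on the cell }(jp,(j+1)p),\ -1\le j\le K,\\ 0&\text{on }(1+p,2-p),\\ -1&\text{on }(2-p,2-q),\\ 1&\text{on }(2-q,3).\end{cases}
\]
The first line is symmetric because $K$ is odd. Put $f=v+\psi$ with $\psi(x)=2\operatorname{dist}(x,[0,1])$. Then $\int f=10-p+4q$, $f\ge-1$ everywhere, and $f\ge0$ outside $[0,1]$. Let $h$ be symmetric about $1$, with $h(1+p)=0$, $h(3)=2$, $h(5\pm q)=8\pm2q$, and $h=-2$ off the atoms of $F$. We check that $h(x+y)\le f(x)+f(y)$ wherever $f$ is defined.
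\begin{itemize}
\item Let $x+y=1\pm p$. If $x$ or $y$ lies in $[0,1]$, then they lie in cells of opposite parity, so $v(x)+v(y)=0$. Otherwise $f(x),f(y)\ge0$.
\item Let $x+y=3$ with $x\le y$. Then $v(y)=1$ if $x<1+q$, $v(x)=1$ if $1+q<x<1+p$, and $v(x)=v(y)=0$ if $x>1+p$. So $v(x)+v(y)\ge0$, while $\psi(x)+\psi(y)\ge2$ by convexity.
\item Let $x+y=5\pm q$. Then $x,y\ge2-q$, so $f(x)+f(y)=8\pm2q$.
\end{itemize}
The other atoms follow by symmetry. Thus every attainable $G$ has $5\int h\,dG\le2\int f=20-2p+8q\le20-p$, whereas $5\int h\,dF=20$. Since $-2\le h\le10$, we obtain $\TV(F,G)\ge p/60\ge\kappa/\sqrt r$.
\end{proof}

\section{Laws with two-sided density bounds}\label{sec:density}

For $0\le a\le\frac12\le c\le\infty$, let $\cH(a,c)$ be the set of laws $F$ on $[0,2]$ with $a|E|\le F(E)\le c|E|$ for all Borel $E\subseteq[0,2]$. When $c=\infty$ the upper constraint is omitted, so $F$ may have a singular part, and \eqref{eq:curve} means $a\ge\frac16$. In all cases \eqref{eq:curve} holds if and only if either $a\ge\frac16$, or $a<\frac16$ and $c\le1+1/(1-6a)$.

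\begin{thm}[The density dichotomy]\label{thm:density}
Let $0\le a\le\frac12\le c\le\infty$.
\begin{enumerate}
\item[(i)] If $(c-1)(1-6a)\le1$, a law in $\cH(a,c)$ is attainable if and only if it belongs to $\cC$.
\item[(ii)] Otherwise, for every $r\ge1$, the set $\cH(a,c)\cap\cC\cap\cD^{(r)}$ contains a symmetric law that is not attainable.
\end{enumerate}
\end{thm}

\subsection{Level sets}
The next lemma follows from de Roton's continuous $3k-4$ theorem \cite[Theorem~1]{deRoton}, whose relevant part is due, for integers, to Freiman and to Bardaji and Grynkiewicz \cite{BG}. We include her argument, which is short in this case.

\begin{lem}[Two holes]\label{lem:holes}
Let $P,Q\subseteq[0,1]$ be compact sets that both contain $0$ and $1$. If $P+Q$ misses two points $s_1<1<s_2$ with $s_2-s_1\le1$, then $|P+Q|\ge|P|+2|Q|$.
\end{lem}

\begin{proof}
For $i=0,1$ let $H_i=\{z\in[0,1]:z+i\notin P+Q\}$. Both sets are disjoint from $Q$, because $0,1\in P$. With $\Delta=|P|+|Q|-1$, the claim is
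\begin{equation}\label{eq:holes}
|H_0\cup H_1|+|H_0\cap H_1|\le1-|Q|-\Delta .
\end{equation}
If $\Delta\le0$, then \eqref{eq:raikov} in $\R/\Z$ gives $|H_0\cap H_1|\le-\Delta$, and \eqref{eq:holes} follows.

Let $\Delta>0$ and put $\rho(z)=|P\cap[0,z]|+|Q\cap[0,z]|-z$. If $z\in H_0$, then $P$ and $z-Q$ are disjoint, so $\rho(z)\le0$. If $z\in H_1$, the same argument on $[z,1]$ gives $\rho(z)\ge\rho(1)=\Delta$. So $H_0\cap H_1=\emptyset$. Now $s_2-1\in H_1$, $s_1\in H_0$, and $s_2-1\le s_1$. By continuity there is an interval $(z,z')$ on which $0<\rho<\Delta$, with $\rho(z)=\Delta$ and $\rho(z')=0$. This interval misses $H_0\cup H_1$. It contains a part of the complement of $Q$ of measure at least $\Delta$, because $-\Delta=\rho(z')-\rho(z)\ge-|(z,z')\setminus Q|$. This proves \eqref{eq:holes}.
\end{proof}

In the next lemma, $A$ and $T$ will be the bottom and top level sets of a potential $u$, the set $B$ will be the top level set of $u\sq u$, and $R$ will be the region in which we raise the bottom.

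\begin{lem}[Three moves]\label{lem:moves}
Assume \eqref{eq:curve} and let $F\in\cH(a,c)$. Let $I=[\alpha,\beta]\subseteq[0,1]$, let $A,T\subseteq I$ be disjoint compact sets with $\alpha,\beta\in A$, and let $B\subseteq[2\alpha,2\beta]$ be compact with $(B-A)\cap I\subseteq T$. Then there is a union $R\subseteq[0,1]$ of at most two closed intervals, whose boundary relative to $[0,1]$ lies in $T$, of one of the following types:
\begin{enumerate}
\item[(1)] $R=\emptyset$ and $F(B)\le2|T|$;
\item[(2)] $R=[0,1]$ and $|A|\le|T|+a|A+A|$;
\item[(3)] $(B-I)\cap I\subseteq R$ and $|A\cap R|\le|T|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $Q\subseteq I\setminus T$ the set $A+Q$ misses $B$. In particular $A+A$ does, so $\alpha+\beta\notin B$. Let $s_1$ be the largest point of $B$ below $\alpha+\beta$ and $s_2$ the smallest above it, when these exist. Then $z_1=s_1-\alpha$ and $z_2=s_2-\beta$ lie in $T$.

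Suppose that $z_1<z_2$ or that one of the two points does not exist. Take $R=[0,z_1]\cup[z_2,1]$, omitting any undefined interval. Then $(B-I)\cap I\subseteq R$. The reflection $x\mapsto s_1-x$ sends $A\cap[\alpha,z_1]$ into $T\cap[\alpha,z_1]$, and $x\mapsto s_2-x$ sends $A\cap[z_2,\beta]$ into $T\cap[z_2,\beta]$. So $R$ has type (3).

Otherwise $s_2-s_1\le|I|$, and Lemma~\ref{lem:holes}, rescaled to $I$, applies with $P=A$ and any compact $Q$ such that $A\subseteq Q\subseteq I\setminus T$. The choice $Q=A$ gives $|A+A|\ge3|A|$. In general we get $2|I|-|B|\ge|A|+2|Q|$, and letting $|Q|$ increase to $|I|-|T|$ gives
\[
2|T|\ge|A|+|B| .
\]
If the inequality in (2) fails, then $|A|>\frac12(|A|+|B|)+3a|A|$, that is, $|B|<(1-6a)|A|$. Hence $a<\frac16$, and by \eqref{eq:curve}
\[
F(B)\le c|B|\le|B|+\frac{|B|}{1-6a}\le|B|+|A|\le2|T| .
\]
This is the inequality in (1).
\end{proof}

\subsection{Flattening a potential}
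For a $1$-Lipschitz potential $u$, let $\varphi$ be its convex minorant and let $M(u)=\max(u-\varphi)$. The function $\varphi$ is $1$-Lipschitz, and $M$ is continuous in the supremum norm. Every point at which $u>\varphi$ is interior to a maximal interval on which $\varphi$ is affine, and $u=\varphi$ at the ends of each such interval.

\begin{prop}[Flattening]\label{prop:flatten}
Assume \eqref{eq:curve}, let $F\in\cH(a,c)$, and let $u$ be $1$-Lipschitz with $M=M(u)>0$. For $0<\eps\le M/2$ there are $1$-Lipschitz potentials $u_\eps$ such that $M(u_\eps)\le M-\eps$ and
\[
\liminf_{\eps\downarrow0}\frac{V_F(u_\eps)-V_F(u)}{\eps}\ \ge\ 0 .
\]
\end{prop}

\begin{proof}
Put $w=u-\varphi$, $T=\{w=M\}$, $N=u\sq u$, and $\Phi(s)=2\varphi(s/2)=(\varphi\sq\varphi)(s)$.

\emph{Step 1: blocks.} Let $I_j=[\alpha_j,\beta_j]$ be the maximal intervals on which $\varphi$ is affine that meet $T$. Their interiors are disjoint. Each has length at least $M$, because $w$ is $2$-Lipschitz, so there are finitely many. Let $\lambda_j$ be the affine function that equals $\varphi$ on $I_j$; then $\lambda_j<\varphi$ off $I_j$. Put $A_j=\{u=\lambda_j\}$ and $T_j=T\cap I_j$. These are disjoint compact subsets of $I_j$, and $\alpha_j,\beta_j\in A_j$.

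If $w(s/2)=0$, then $N(s)=\Phi(s)$. Otherwise $s/2$ lies in a maximal interval $[\alpha,\beta]$ on which $\varphi$ is affine. One of the points $s-\alpha$ and $s-\beta$, say $y$, lies in this interval, and $N(s)\le\Phi(s)+w(y)$. Hence $N\le\Phi+M$, and $B=\{N=\Phi+M\}$ is the union of the compact sets $B_j=B\cap[2\alpha_j,2\beta_j]$. If $s\in B_j$, $x\in A_j$, and $y=s-x\in I_j$, then again $N(s)\le\Phi(s)+w(y)$, so $y\in T_j$. Thus Lemma~\ref{lem:moves} applies to each block. Fix a set $R_j$ and a type for each $j$.

\emph{Step 2: the new potential.} Let $u_j=\max(u,\lambda_j+\eps)$ on $R_j$ and $u_j=u$ elsewhere. The two formulas agree on the boundary of $R_j$, where $u=\lambda_j+M$, so $u_j$ is $1$-Lipschitz. Define
\[
\tilde u=\max_ju_j,\qquad\psi=\varphi+M-\eps,\qquad u_\eps=\min(\tilde u,\psi).
\]
Then $u_\eps$ is $1$-Lipschitz and $\varphi\le u_\eps\le\varphi+M-\eps$, so $M(u_\eps)\le M-\eps$. Also $|u_\eps-u|\le\eps$, and $u_\eps=u-\eps$ on $T$. If $x$ lies in none of the sets $A_j\cap R_j$, then $u_\eps(x)\le u(x)$ for small $\eps$. By Fatou's lemma,
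\begin{equation}\label{eq:cost}
\liminf_{\eps\downarrow0}\frac1\eps\int_0^1(u-u_\eps)\ \ge\ \sum_j\bigl(|T_j|-|A_j\cap R_j|\bigr).
\end{equation}

\emph{Step 3: the new convolution.} The function $N_\eps=u_\eps\sq u_\eps$ is the minimum of the three functions
\[
\tilde u\sq\tilde u\ge N,\qquad\tilde u\sq\psi\ge\Phi+M-\eps,\qquad\psi\sq\psi\ge\Phi+M .
\]
So $N_\eps\ge N-\eps$ everywhere, and for each $s\notin B$ we have $N_\eps(s)\ge N(s)$ once $\eps$ is small. Two improvements are available.

First let block $j$ have type (2). Then $u_\eps\ge\lambda_j+\eps$ on all of $[0,1]$, while $N(s)=2\lambda_j(s/2)$ for $s\in A_j+A_j$. Hence $N_\eps\ge N+2\eps$ on $A_j+A_j$.

Next let block $j$ have type (2) or (3), so that $(B_j-I_j)\cap I_j\subseteq R_j$, and let $s\in B_j$. We claim that $N_\eps(s)\ge N(s)$ for small $\eps$. By the display above it suffices to show that $\tilde u(x)+\varphi(y)\ge\Phi(s)+\eps$ whenever $x+y=s$. If $x\in R_j$, this follows from $\tilde u(x)\ge\lambda_j(x)+\eps$ and $\varphi(y)\ge\lambda_j(y)$. If $x$ lies in the closure of $[0,1]\setminus R_j$, then $u(x)+\varphi(y)\ge\Phi(s)$. Equality would require $x\in A_j$ and $y\in I_j$. But then $x\in R_j$, so $x$ would be a boundary point of $R_j$ and lie in $T_j$, which is disjoint from $A_j$. By compactness, $u(x)+\varphi(y)-\Phi(s)$ has a positive lower bound over these $x$, and the claim follows.

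\emph{Step 4: the balance.} The sets $A_j+A_j$ overlap in at most finitely many points, and $F$ dominates $a$ times Lebesgue measure. Fatou's lemma and Step 3 therefore give
\[
\liminf_{\eps\downarrow0}\frac1\eps\int(N_\eps-N)\,dF\ \ge\ 2a\sum_{j\text{ of type }(2)}|A_j+A_j|\ -\sum_{j\text{ of type }(1)}F(B_j).
\]
Add twice \eqref{eq:cost}. A block of type (1), (2), or (3) then contributes, respectively,
\[
2|T_j|-F(B_j),\qquad2\bigl(|T_j|-|A_j|+a|A_j+A_j|\bigr),\qquad2\bigl(|T_j|-|A_j\cap R_j|\bigr).
\]
Each of these is nonnegative by Lemma~\ref{lem:moves}.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
(i) Convex order is always necessary. Suppose that $F\in\cH(a,c)\cap\cC$ is not attainable. By Lemma~\ref{lem:dual}, for some $\gamma>0$ the functional $V_F-\gamma M$ takes a positive value on the $1$-Lipschitz potentials. It is continuous and unchanged by adding constants, so by the Arzel\`a--Ascoli theorem it has a maximizer $u$. Since $V_F(u)>0$ and $F\in\cC$, the potential $u$ is not convex, so $M(u)>0$. By Proposition~\ref{prop:flatten}, replacing $u$ by $u_\eps$ increases the functional by at least $\gamma\eps-o(\eps)$. This is a contradiction.

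(ii) Here $a<\frac16$ and $c>1+1/(1-6a)\ge2$. Decreasing $c$ if necessary, we may assume it finite. Put
\[
b=\frac{1-2a}{2(c-a)}<\frac14,\qquad e=\frac{1-b}3,\qquad B=(2e,1-e)\cup(1+e,2-2e).
\]
Each interval of $B$ has length $b$, so $g=a+(c-a)\mathbf 1_B$ is a probability density on $[0,2]$. For $a=0$ it is the two-interval example of \cite[Section~5]{CK}, and convex order is checked as it is there. Let $\sigma$ be a fair sign and $Z$ an independent uniform variable on $[-\frac12,\frac12]$. Then $1+(e+\frac b2)\sigma+bZ$ is uniform on $B$, and $1+\frac12\sigma+Z$ is uniform on $[0,2]$. Since $e+\frac b2\le\frac12$ and $b\le1$, the first is dominated by the second in convex order. The law with density $g$ is a mixture of the two, so it lies in $\cC$.

If $X+Y\in B$, then $X$ or $Y$ lies in $(e,1-e)$. So an attainable law gives $B$ mass at most $2(1-2e)=(2+4b)/3$. The density $g$ gives it mass $2cb$. This is larger exactly when $b(3c-2)>1$, which rearranges to $(c-1)(1-6a)>1$. So $g$ is not attainable.

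To hide this law from the bounds with at most $r$ thresholds, let $\eps=1/(8r+1)$. Let $F$ have density $g(1+(s-1)/\eps)$ on $(1-\eps,1+\eps)$ and density $\frac12$ on the rest of $[0,2]$. Then $F$ is symmetric and lies in $\cH(a,c)\cap\cC$. Suppose that $X+Y\sim F$ with $X,Y$ uniform. For $x=(1\pm\eps)/2$,
\[
\E(X+Y-2x)^+=\E(2U-2x)^+=\E(X-x)^++\E(Y-x)^+ ,
\]
so $X$ and $Y$ lie on the same side of $x$ almost surely. Conditioning on the event that both lie between these two points, and rescaling, would show that $g$ is attainable. Hence $F\notin\cD$.

Finally take $m\le r$ thresholds. Since $\xi_{2i-1}\ge2\eta_i$ and $\xi_{2i}\ge\eta_i+\eta_{i+1}$,
\[
\sum_{\ell=1}^{2m}\mathbb{P}(2U\ge\xi_\ell)\le2\sum_{i=1}^m(1-\eta_i)-\frac{1-\eta_1}2 .
\]
If $2\eta_1\ge1+\eps$, the tail probabilities of $F$ at the points $\xi_\ell$ equal those of $2U$. Otherwise they exceed them by at most $2r\eps=(1-\eps)/4<(1-\eta_1)/2$ in total. In both cases \eqref{eq:tails} holds for $F$.
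\end{proof}

\begin{cor}[The error of convex order]\label{cor:third}
For every $F\in\cC$, the law $\frac23F+\frac13U[0,2]$ is attainable. Moreover $\max_{F\in\cC}\TV(F,\cD)=\frac13$, so the weight $\frac13$ cannot be lowered.
\end{cor}

\begin{proof}
The mixture lies in $\cH(\frac16,\infty)\cap\cC$, so it is attainable, and it is within $\frac13$ of $F$. For the lower bound we use the continuous form of an example in \cite{LLY}. The law $\frac12(\delta_{2/3}+\delta_{4/3})$ lies in $\cC$. If $X+Y\in\{\frac23,\frac43\}$, then $X$ or $Y$ lies in $[\frac13,\frac23]$, so an attainable law gives these two points mass at most $\frac23$.
\end{proof}

\section{Laws with a short support}\label{sec:short}

Without a lower bound on the density, Theorem~\ref{thm:density} stops at $c=2$. On a short interval the critical density is much larger.

\begin{thm}[Short supports]\label{thm:short}
Let $k\ge1$ be an integer. Every mean-one law carried by an interval of length $1/k$ and having a density at most $k(k+1)$ is attainable. The statement fails if $k(k+1)$ is replaced by any larger constant.
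\end{thm}

We need a truncated version of a sumset inequality of Ruzsa \cite{Ruzsa}. The proof uses his method of reducing modulo a diameter and counting multiplicities.

\begin{lem}[A truncated sumset]\label{lem:trunc}
Let $A\subseteq[0,1]$ and $B\subseteq[0,2]$ be compact, with $\min B\le1\le\max B\le\min B+1/k$, and let $T=(B-A)\cap[0,1]$. If $|T|<\min(|A|,\frac12)$, then $2|T|\ge k(k+1)|B|$.
\end{lem}

\begin{proof}
Put $C=1-A$ and $B'=B-1$, so that $T=(C+B')\cap[0,1]$. Since $|T|<|C|$, we have $0\notin B'$. So $\min B'=-q$ and $\max B'=p$ with $p,q>0$. Let $d=p+q$ and $n=\lfloor1/d\rfloor\ge k$. Each coset of $d\Z$ meets $[0,1]$ in $n$ or $n+1$ points. Let $C_i$ and $T_i$ be the sets of cosets that meet $C$ and $T$, respectively, in at least $i$ points. These are compact subsets of $\R/d\Z$, decreasing in $i$, with $|C|=\sum_{i\le n+1}|C_i|$ and $|T|=\sum_{i\le n+1}|T_i|$. For $1\le i\le n$ we claim that
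\begin{equation}\label{eq:layers}
C_{i+1}+B'\subseteq T_i\qquad\text{and}\qquad C_i+p\subseteq T_i .
\end{equation}
The first inclusion holds because a shift by less than $d$ moves at most one point of a coset out of $[0,1]$. For the second, let $P$ be the part of $C$ in one coset, with $\#P\ge i$. The set $P'=(P-q)\cup(P+p)$ lies in one coset and has at most one point on each side of $[0,1]$. If $P$ is not a run of consecutive points of its coset, then $\#P'\ge\#P+2$. If it is, then $P'$ is a run of $\#P+1$ points, and either at most one of them is outside $[0,1]$, or $P'$ contains all the points of its coset in $[0,1]$. In each case $P'$ has at least $i$ points in $[0,1]$.

By \eqref{eq:layers}, $|T_i|\ge|C_i|$ for $i\le n$. As $|T|<|C|$, the set $C_{n+1}$ is nonempty. So \eqref{eq:raikov} gives $|T_i|\ge\min(d,|C_{i+1}|+|B|)$ for $i\le n$. If $j\le n$ and $|T_j|<d$, then $|T_i|<d$ for all $i\ge j$, and
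\[
|C|>|T|\ge\sum_{i<j}|C_i|+\sum_{i=j}^n\bigl(|C_{i+1}|+|B|\bigr)=|C|-|C_j|+(n+1-j)|B| .
\]
In that case $|T_j|\ge|C_j|>(n+1-j)|B|$. Thus $|T_j|\ge(n+1-j)\min(|B|,d/n)$ for every $j\le n$. Summing gives $2|T|\ge\min\bigl(n(n+1)|B|,(n+1)d\bigr)$. Since $(n+1)d>1>2|T|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $F$ satisfy the hypotheses on a compact interval $J$ of length $1/k$. Then $1$ is interior to $J$, and $J\subseteq[0,2]$. Suppose that $F\notin\cD$.

\emph{Step 1: an extremal pair.} Call a pair of $1$-Lipschitz functions $u$ on $[0,1]$ and $h$ on $J$ \emph{feasible} if $h\le u\sq u$ on $J$. Let $\hat h(1)$ be the least value at $1$ of an affine majorant of $h$; it is at least $\int h\,dF$. By Lemma~\ref{lem:dual}, for some $\gamma>0$ the functional
\[
\Psi(u,h)=\int h\,dF-2\int_0^1u-\gamma\Bigl(\hat h(1)-\int h\,dF\Bigr)
\]
is positive at some feasible pair. It is continuous and invariant under $(u,h)\mapsto(u+t,h+2t)$, so we may normalize $h(1)=0$. Then feasibility and $\Psi\ge0$ give $0\le2\int u\le1$, and the Arzel\`a--Ascoli theorem gives a maximizer $(u,h)$.

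Let $L(s)=2\lambda(s/2)$ be an affine majorant of $h$ with $L(1)=\hat h(1)$, and let $B=\{s\in J:h(s)=L(s)\}$. Then $\min B\le1\le\max B$, since otherwise a small tilt would lower $L(1)$. It follows that $L$ and $\lambda$ are $1$-Lipschitz. Keeping $h$ fixed, choose the maximizer $u$ so that $m=\|u-\lambda\|_\infty$ is least, and put $v=u-\lambda$. If $m=0$, then $\Psi\le L(1)-2\int\lambda=0$. So $m>0$.

\emph{Step 2: truncating both ends.} For $0\le t<m$ let $v_t=\max(-t,\min(v,t))$. Truncation is odd, nondecreasing, and $1$-Lipschitz, so $v_t(x)+v_t(y)\ge\min(0,v(x)+v(y))$. Since $h\le L$, the pair $(\lambda+v_t,h)$ is feasible. By the choice of $u$,
\[
0<\int_0^1(v_t-v)=\int_t^m\bigl(|A_\tau|-|T_\tau|\bigr)\,d\tau,\qquad\text{where }A_\tau=\{v\le-\tau\},\quad T_\tau=\{v\ge\tau\}.
\]
So $|T_\tau|<|A_\tau|$ along a sequence $\tau\uparrow m$. The two sets are disjoint, so also $|T_\tau|<\frac12$. Feasibility gives $(B-A_\tau)\cap[0,1]\subseteq T_\tau$. By Lemma~\ref{lem:trunc}, $F(B)\le k(k+1)|B|\le2|T_\tau|<1$. In the limit, $F(B)\le2|T_m|$ and $F(B)<1$.

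\emph{Step 3: truncating the top.} For $0<\eps<m$ put $u'=\min(u,\lambda+m-\eps)$ and $h'=\min(h,L-\eps)$. This pair is feasible: if $u'(x)<u(x)$, then $u'(x)+u'(y)\ge L(x+y)-\eps$, because $u'\ge\lambda-m$. We have $\widehat{h'}(1)\le\hat h(1)-\eps$, $\int(h-h')\,dF=\eps F(B)+o(\eps)$, and $\int(u-u')\ge\eps|T_m|$. Hence
\[
\Psi(u',h')-\Psi(u,h)\ge\eps\bigl(2|T_m|-F(B)+\gamma(1-F(B))\bigr)-o(\eps),
\]
which is positive for small $\eps$. This contradiction shows that $F\in\cD$.

\emph{Step 4: optimality.} Let $c>k(k+1)$, and put $b=1/(2c)$, $e=(1-kb)/(2k+1)$, and $d=2e+b$, so that $kd+e=1$. The uniform law on
\[
B=(1-e-b,1-e)\cup(1+e,1+e+b)
\]
has mean one and density $c$. Its support has diameter $(2+(2k+2)b)/(2k+1)<1/k$. The set $A=\bigcup_{j=0}^k[jd,jd+e]$ has measure $(k+1)e>\frac12$, so under any coupling $X$ and $Y$ both lie in $A$ with positive probability. But $A+A=\bigcup_{j=0}^{2k}[jd,jd+2e]$ misses $B$. So this law is not attainable.
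\end{proof}

\section{Concluding remarks}

For an arbitrary law, certifying attainability up to an error $\eps$ in total variation takes bounds with order $\eps^{-2}$ thresholds, and convex order alone certifies it up to $\frac13$. Under a two-sided density bound the exact problem needs either no thresholds or arbitrarily many, and the curve $(c-1)(1-6a)=1$ separates the two cases.

Three questions are left open. The first is to find the best constants in Theorem~\ref{thm:rates}; we have not tried to optimize them. The second is to find the critical density for supports of length $t$ when $1/t$ is not an integer. Theorem~\ref{thm:short} and monotonicity place it between $k(k+1)$ and $(k+1)(k+2)$, where $k=\lfloor1/t\rfloor$, so it is asymptotic to $t^{-2}$ as $t\to0$. The third concerns other marginals, for which a version of the tail bounds holds \cite{CK}. The flattening step does not depend on the marginal, but Lemma~\ref{lem:moves} uses the invariance of Lebesgue measure under reflections, and a weighted substitute would be needed.

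\end{document}
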